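# The lifetime of a hydrogen atom in black-body radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast black-body radiation ionizes a hydrogen atom. The electron is coupled, in a bounded region of space, to a massless Bose field at inverse temperature $\beta$. The coupling constant is any fixed non-zero number, and no atomic modes are removed from the interaction. We prove that, as $\beta\to\infty$, the survival probability of the atom approaches $e^{-t/\tau_\beta}$ uniformly in $t\ge0$, where $\tau_\beta=\kappa^{-1}\beta e^{\beta I}$. Here $I$ is the ionization energy of the interacting atom at zero temperature, and $\kappa>0$ measures the radiative capture of electrons at zero energy. The proof combines detailed balance with a positive commutator estimate valid at every coupling.

**Keywords.** Thermal ionization, black-body radiation, metastability, Arrhenius law, detailed balance, positive commutator method, asymptotic fields.

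## 1 Introduction

Black-body radiation contains photons of arbitrarily high energy, so an atom exposed to it should eventually lose its electron. Fröhlich and Merkli [FM] and Fröhlich, Merkli and Sigal [FMS] proved a stationary version of this statement: bound states that are coupled to the field do not give rise to invariant normal states. In [FMS] the interaction involves only finitely many bound states and a compact part of the continuum, and the coupling constant is exponentially small in $\beta$. Hasler and Siebert [HS] removed the restriction on the modes for compactly supported potentials, and obtained a smallness condition that is uniform at low temperature.

These theorems concern the kernel of the Liouvillian and give no time scale. For the ionization time of a bound state of energy $E$, [FMS] propose a heuristic formula proportional to $e^{\beta|E|}$, based on Fermi's Golden Rule. The rigorous results on the photoelectric effect [BKZ], [GZ] treat finitely many incoming photons to leading order in the coupling. We know of no earlier derivation of the lifetime from the Hamiltonian dynamics.

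In this paper we find the lifetime and the decay law, for the Coulomb potential and at every non-zero coupling. As $\beta\to\infty$, the atom survives until time $t$ with probability

$$e^{-t/\tau_\beta}+o(1),\qquad \tau_\beta=\kappa^{-1}\,\beta\,e^{\beta I}.\tag{1.1}$$

The error is uniform in $t$. The constants $I$ and $\kappa$ are determined by the Hamiltonian at zero temperature.

Formula (1.1) corrects the Golden Rule in two ways. First, $I$ is strictly larger than the binding energy of the uncoupled atom, so at fixed coupling the Golden Rule rate is too large by an exponential factor. Second, already to leading order in the coupling, $\kappa$ is a sum over all bound states of hydrogen. The Golden Rule for the ground state gives only the first term.

The mechanism is Milne's detailed balance argument [Mi]. The Gibbs weight of the coupled system is stationary but has infinite mass. At low temperature it consists of an atom in its ground state, with mass $e^{\beta I}$, and a gas of unbound electrons. The nucleus captures electrons from this gas at the rate $\kappa/\beta$. A captured electron falls to the ground state and forgets its history. If $S(t)$ is the survival probability of the ground state, stationarity therefore requires

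$$e^{\beta I}=e^{\beta I}S(t)+\frac{\kappa}{\beta}\int_0^tS(t-s)\,ds.\tag{1.2}$$

The solution is $S(t)=e^{-t/\tau_\beta}$.

The main difficulty in proving (1.2) is that the captured electrons have energy of order $1/\beta$. We must therefore control the coupled system at the ionization threshold. This threshold is embedded in the photon continuum, infinitely many atomic levels accumulate at it, and the coupling is not small. Section 3.1 explains how we proceed.

As in [FMS], the field is scalar, the interaction is localized in space, and the form factors are infrared regular. Our coupling operators are compactly supported functions of the electron's position. The result is asymptotic in $\beta$, and we make no claim about the kernel of the Liouvillian at a fixed temperature.

## 2 Definition of the model and main results

### 2.1 Definition of the model

#### 2.1.1 Atom, field and interaction

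On $\mathcal H_p=L^2(\mathbb R^3)$ let
$$H_p=-\Delta-\frac2{|x|}.$$
Its eigenvalues are $-n^{-2}$, with eigenprojections $P_n$. Let $\mathcal F_+$ be the bosonic Fock space over $L^2(\mathbb R^3,d^3k)$, and put $\varphi(f)=a(f)+a^*(f)$ and $H_f=d\Gamma(|k|)$. The Hamiltonian at zero temperature is
$$H=H_p+H_f+\lambda\sum_\alpha G_\alpha\otimes\varphi(g_\alpha)\qquad\text{on }\mathcal H_+=\mathcal H_p\otimes\mathcal F_+ ,$$
where the sum is finite and $\lambda\in\mathbb R$. We use polar coordinates $k=(\omega,\Sigma)$.

*Condition A.*

- **Localization and irreducibility.** The $G_\alpha$ are real functions in $C_0^\infty(\mathbb R^3)$. Only multiples of the identity commute with all $G_\alpha$ and all $e^{itH_p}$.
- **Infrared and ultraviolet behaviour.** The $g_\alpha$ are real. The maps $\omega\mapsto g_\alpha(\omega,\cdot)\in L^2(S^2)$ are $C^5$ on $(0,\infty)$, and for some $p\in(2,3)$,
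$$\|\partial_\omega^jg_\alpha(\omega,\cdot)\|\le C\omega^{-j}\min(\omega^p,\omega^{-3}),\qquad j=0,\dots,5.$$
- **Non-degeneracy.** For every $\omega>0$ the functions $g_\alpha(\omega,\cdot)$ are linearly independent.

*Remarks.* 1) We assume neither a Fermi Golden Rule condition nor a bound on $\lambda$.

2) Condition A holds for the cut-off dipole coupling $G_j=x_j\chi(|x|)$, $g_j=\omega^3e^{-\omega}\Sigma_j$, $j=1,2,3$. Here $\chi$ is smooth with compact support, $\chi=1$ on $[0,R]$ for some $R>0$, and $0\le\chi<1$ elsewhere. Irreducibility is checked in Appendix A.1.

The interaction and the potential vanish at infinity, so the ionization threshold of $H$ is $0$. The *ionization energy* is
$$I=-\inf\sigma(H).$$

#### 2.1.2 Dynamics at positive temperature

We use the Araki–Woods representation [AW] in the form given in [JP]. Let $\mathcal F$ be the Fock space over $\mathfrak h=L^2(\mathbb R\times S^2,du\,d\Sigma)$, with vacuum $\Omega$ and number operator $N$, and let $\mathcal H=\mathcal H_p\otimes\mathcal F$.

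The map $f\mapsto uf(u,\Sigma)$ identifies $L^2(\mathbb R^3)$ with the functions supported in $u>0$. Thus $\mathcal F=\mathcal F_+\otimes\mathcal F_-$, where $\mathcal F_-$ belongs to $u<0$. Tensoring with vacuum vectors, we regard
$$\mathcal H_p\subset\mathcal H_+\subset\mathcal H.$$

For $1\le\beta\le\infty$ define
$$g_\alpha^\beta(u,\Sigma)=\frac{|u|\,g_\alpha(|u|,\Sigma)}{|1-e^{-\beta u}|^{1/2}},\qquad H_\beta=H_0+\lambda\sum_\alpha G_\alpha\otimes\varphi(g_\alpha^\beta),\qquad H_0=H_p+d\Gamma(u).$$
The function $g_\alpha^\infty$ vanishes for $u<0$, and $H_\infty$ restricts to $H$ on $\mathcal H_+$.

The operator $H_\beta$ has a standard selfadjoint realization [DJP]. On vectors with finitely many photons, $e^{-itH_\beta}$ is given by its Dyson series, which converges in the graph norm of every $e^{cN}$. For $A\in\mathcal B(\mathcal H_p)$ we write
$$A_\beta(t)=e^{itH_\beta}Ae^{-itH_\beta}.$$
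Up to conventions, this is the dynamics $\sigma_{t,\lambda}$ of [FMS] with all modes coupled. The Liouvillian used there differs from $H_\beta$ by terms affiliated with the commutant of the observables.

A unit vector $\psi\in\mathcal H_+$ defines a normal state, which describes the zero-temperature state $\psi$ immersed in black-body radiation. For $\psi\in\mathcal H_p$ it is the product of the atomic state $\psi$ and the equilibrium state of the field.

#### 2.1.3 Operators at the ionization threshold

Let $w$ be the indicator function of a ball in $\mathbb R^3$, centred at the origin, that contains the supports of the $G_\alpha$. With respect to $\mathcal H=\mathcal H_p\oplus\bar{\mathcal H}$, where $\bar{\mathcal H}=\mathcal H_p\otimes\Omega^\perp$, we have
$$H_\beta=\begin{pmatrix}H_p&B_\beta^*\\B_\beta&\bar H_\beta\end{pmatrix},\qquad B_\beta\phi=\lambda\sum_\alpha G_\alpha\phi\otimes g_\alpha^\beta,\qquad B_\beta=B_\beta w.$$
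For $\operatorname{Im}z>0$ put
$$\bar R_\beta(z)=(\bar H_\beta-z)^{-1},\qquad W_\beta(z)=B_\beta^*\bar R_\beta(z)B_\beta,\qquad K(z)=w(H_p-z)^{-1}w.$$
The operator $-W_\beta(z)$ is the optical potential which the field creates for the electron.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. The following facts about hydrogen are derived in Appendix A.1.

**Lemma 2.1.** *Let $d\mu=\sum_n2n^{-3}\delta_{-1/n^2}+1_{E>0}(1-e^{-2\pi/\sqrt E})^{-1}dE$.*

1) *On $[-1,1]$ we have $w\,1(H_p\in dE)\,w=\varrho(E)\,d\mu(E)$, where $\varrho$ is analytic in $|E|<2$ with values in the trace class. Put $\varrho_0=\varrho(0)\ge0$. Then $G\varrho_0\ne0$ for every non-zero bounded function $G=Gw$.*

2) *As $z\to0$ with $\operatorname{Re}z\ge0$ and $\operatorname{Im}z>0$, $K(z)$ converges in norm to a compact operator $K_0$, and $\operatorname{Im}K_0=\pi\varrho_0$.*

3) *$\|w1_{[0,\delta]}(H_p)\|_1\le C\sqrt\delta$ for $\delta\le1$. The usual orthonormal bound states $\phi_{n\ell j}$ satisfy $\sum\|w\phi_{n\ell j}\|^{3/4}<\infty$.*

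#### 2.1.4 A quick-reference list

| Symbol | Meaning |
|---|---|
| $H$, $H_\beta$ | generators at zero temperature and at inverse temperature $\beta$ |
| $\Psi_0$, $-I$ | normalized ground state of $H$ and its energy |
| $Z$ | $e^{\beta I}$ |
| $\bar H_\beta$, $B_\beta$ | part of $H_\beta$ on $\bar{\mathcal H}$, and emission of one photon from the vacuum |
| $W_\beta(z)$ | $B_\beta^*(\bar H_\beta-z)^{-1}B_\beta$ |
| $K_0$, $\varrho_0$ | localized resolvent and spectral density of $H_p$ at $0+$ |

Scalar products are antilinear in the first argument. Constants $C$ may depend on the model and on $w$, but not on $\beta$ or on time.

### 2.2 Main results

The first theorem concerns zero temperature and defines the constant in (1.1).

**Theorem 2.1 (Capture at threshold).** *Assume Condition A and let $\lambda\ne0$.*

1) *The norm limit $W=\lim_{\epsilon\downarrow0}W_\infty(i\epsilon)$ exists, and $\langle\phi,(\operatorname{Im}W)\phi\rangle>0$ unless $B_\infty\phi=0$.*

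2) *The operator $1-K_0W$ has a bounded inverse $\Lambda$, and*
$$\kappa:=2\operatorname{Tr}\big[(\operatorname{Im}W)\,\Lambda\varrho_0\Lambda^*\big]\in(0,\infty).\tag{2.1}$$

3) *Let $F(\omega,\Sigma)=\sum_\alpha g_\alpha(\omega,\Sigma)G_\alpha$. As $\lambda\to0$,*
$$\lambda^{-2}\kappa\to\sum_{n\ge1}\kappa_n,\qquad \kappa_n=\frac{2\pi}{n^4}\int_{S^2}\operatorname{Tr}\big[P_nF(n^{-2},\Sigma)\,\varrho_0\,F(n^{-2},\Sigma)\big]\,d\Sigma.\tag{2.2}$$

Since $W=wWw$, enlarging the ball does not change $\kappa$. In the language of scattering theory, $2\pi\kappa$ is the capture probability at energy $0+$, summed over partial waves.

**Theorem 2.2 (Exponential law of thermal ionization).** *Assume Condition A and let $\lambda\ne0$. Then $I>1$, and $-I$ is a simple eigenvalue of $H$, with normalized eigenvector $\Psi_0$. Put*
$$\tau_\beta=\kappa^{-1}\beta e^{\beta I}.$$
*Let $A\in\mathcal B(\mathcal H_p)$ be compact, or localized in a bounded region of space. Then*
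$$\lim_{\beta\to\infty}\ \sup_{t\ge0}\ \Big|\langle\Psi_0,A_\beta(t)\Psi_0\rangle-e^{-t/\tau_\beta}\langle\Psi_0,A\Psi_0\rangle\Big|=0.\tag{2.3}$$
*Moreover, for every unit vector $\psi\in\operatorname{Ran}1(H<0)$ and all times $t_\beta$ tending to infinity with $\beta$,*
$$\lim_{\beta\to\infty}\ \sup_{t\ge t_\beta}\ \Big|\langle\psi,A_\beta(t)\psi\rangle-e^{-t/\tau_\beta}\langle\Psi_0,A\Psi_0\rangle\Big|=0.\tag{2.4}$$

*Remarks.* 1) For $A=1(|x|\le R)$, the factor $\langle\Psi_0,A\Psi_0\rangle$ tends to $1$ as $R\to\infty$. This is the precise meaning of (1.1).

2) The Golden Rule rate of the ground state is $\lambda^2\beta^{-1}e^{-\beta}(\kappa_1+o(1))$. The terms with $n\ge2$ in (2.2) describe thermal excitation followed by ionization. They carry the same Boltzmann factor as direct ionization.

3) A normalized $\phi\in\operatorname{Ran}P_n$ satisfies $\|1(H\ge0)\phi\|\le n^2\|B_\infty\phi\|=O(\lambda)$. For the product states of [FMS], (2.4) therefore holds up to an error $O(\lambda)$. This error allows for prompt ionization when the interaction is switched on.

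## 3 Detailed balance and the escape of photons

By linearity and norm approximation, and after enlarging the ball, we may assume in Theorem 2.2 that $0\le A\le w$. We fix such an $A$.

### 3.1 The balance equation; outline of the proofs

Put
$$S_\beta(t)=\langle\Psi_0,A_\beta(t)\Psi_0\rangle,\qquad S_0=\langle\Psi_0,A\Psi_0\rangle.$$
For a function $h\ge0$ that is bounded on $\sigma(H_p)$, let
$$Q[h](t)=\big\|A^{1/2}e^{-itH_\beta}h(H_p)^{1/2}\big\|_2^2,$$
where the operator acts from $\mathcal H_p$ to $\mathcal H$. This is the expectation of $A$ at time $t$ when the electrons start with the weight $h(H_p)$ and the field starts in equilibrium. It is additive and monotone in $h$.

**Proposition 3.1 (Balance equation).** *We have $I>1$, and $-I$ is a simple eigenvalue of $H$. As $\beta\to\infty$,*
$$\sup_{t\ge0}\big|S_\beta(t)+Z^{-1}Q[e^{-\beta E}](t)-S_0\big|\to0.$$

The proof is in Appendix A.2. It uses only the elementary facts of Section 3.2.

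It remains to identify $Q[e^{-\beta E}]$ with the integral in (1.2). We do this for Laplace transforms, using three results.

- A positive commutator estimate controls $\bar R_\beta(z)$ up to the real axis, modulo a compact obstruction (Section 3.3).
- Every solution of the Schrödinger equation above the ground state energy radiates (Section 3.4). This removes the obstruction and makes $\kappa$ positive.
- States of negative energy relax to $\Psi_0$ (Proposition 3.3).

The incoming electrons have positive energy, so the last result does not apply to them. We show instead that the capture flux, weighted with the later survival probability, is continuous in the energy *across* the threshold. Its value at $0+$ can then be computed from negative energies (Section 5.2).

### 3.2 Photon position and asymptotic fields

Let $y$ be the variable Fourier conjugate to $u$, so that $u=-i\partial_y$. We regard $f\in\mathfrak h$ also as an $L^2(S^2)$-valued function of $y$, and put
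$$|f|_1=\int\|f(y)\|\,dy,\qquad f_t=e^{-itu}f=f(\cdot-t),\qquad b(y)=(1+\max(y,0))^{-5/2}.$$
Free photons move to the right, and $\int|\langle f_t,g\rangle|\,dt\le|f|_1|g|_1$.

By Condition A,
$$\|(u\partial_u)^jg^\beta_\alpha(u)\|\le C\min(|u|^\nu,|u|^{-2}),\qquad j\le5.$$
Here $\nu=p+\frac12$ for all $\beta$, and one may take $\nu=p+1$ for $\beta=\infty$. In a smooth dyadic decomposition, the piece with $|u|\sim2^n$ has Fourier transform bounded by $C2^n\min(2^{n\nu},2^{-2n})\langle2^ny\rangle^{-5}$. Hence the decomposition converges in $|\cdot|_1$, and
$$\|g_\alpha^\beta(y)\|\le C\langle y\rangle^{-7/2},\qquad\|g_\alpha^\infty(y)\|\le C\langle y\rangle^{-p-2}.\tag{3.1}$$
Since $g_\alpha^\beta\to g_\alpha^\infty$ in $\mathfrak h$, it follows that
$$|g_\alpha^\beta-g_\alpha^\infty|_1+\|\langle y\rangle(g_\alpha^\beta-g_\alpha^\infty)\|\to0\qquad(\beta\to\infty).\tag{3.2}$$
In particular $e^{-itH_\beta}\to e^{-itH_\infty}$ strongly.

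With $G_\alpha(s)=e^{isH_\beta}G_\alpha e^{-isH_\beta}$, the pull-through formula reads
$$e^{itH_\beta}a(f_t)e^{-itH_\beta}=a(f)-i\lambda\sum_\alpha\int_0^t\langle f_s,g_\alpha^\beta\rangle G_\alpha(s)\,ds.\tag{3.3}$$
For $\beta=\infty$ and $|f|_1<\infty$, the integral converges in norm as $t\to\pm\infty$. This defines the asymptotic annihilation operators (see e.g. [DG])
$$a^\pm(f)=a(f)-i\lambda\sum_\alpha\int_0^{\pm\infty}\langle f_s,g_\alpha^\infty\rangle G_\alpha(s)\,ds.\tag{3.4}$$
They are closed on the domain of $a(f)$, and $e^{itH_\infty}a^\pm(f_t)e^{-itH_\infty}=a^\pm(f)$.

Let $\mathcal D$ be the set of $f$ that are $C^2$ in $u$ with compact support in $u>0$. For $f\in\mathcal D$, the operators $a^\pm(f)$ and their adjoints are $H$-bounded on $\mathcal H_+$. By the last identity, $a^\pm(f)^*$ raises the energy, and $a^\pm(f)$ lowers it, by amounts in the $u$-support of $f$.

### 3.3 A positive commutator at arbitrary coupling

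The conjugate operator $d\Gamma(y)$ goes back to [JP]. It was used on the complement of the vacuum at small coupling in [DJ]. Mourre theory for confined systems at arbitrary coupling is developed in [GGM] and [Mø]. We change $y$ by an operator of finite rank, chosen so that the commutator with the interaction becomes small. The commutator is then positive outside a finite-dimensional space of photon states, on which we add absorption.

Given a projection $\Pi$ in $\mathcal F$ with $\Pi\Omega=0$, put
$$\tilde H_\beta=\bar H_\beta-i\Pi,\qquad\mathcal N_\beta=\{\phi+B_\beta\phi'+\Pi\psi\},$$
where $\phi,\phi'\in\mathcal H_p$ and $\psi\in\mathcal H$ range over the unit balls.

**Proposition 3.2 (Escape estimate).** *There are $\beta_0<\infty$, $p'>2$ and a finite-rank projection $\Pi$ in $\mathcal F$ with the following properties. It commutes with $N$, annihilates $\Omega$, and its range consists of states whose photons lie in a fixed interval $|y|\le L$. For $\beta_0\le\beta\le\infty$, $s,t\ge0$, $\eta\in\mathcal N_\beta$, $\zeta\in\mathcal N_\beta\cap\bar{\mathcal H}$, and every contraction $O$ on $\mathcal H_p$,*
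$$|\langle O_\beta(s)\eta,e^{-it\tilde H_\beta}\zeta\rangle|\le C\langle t\rangle^{-5/4}.\tag{3.5}$$
*If $\beta=\infty$ and $O=1$, the right side can be replaced by $C\langle t\rangle^{-p'}$. The same $\Pi$ and $C$ work if $|\lambda|$ is decreased in the Hamiltonians while $\mathcal N_\beta$ is kept fixed.*

*Proof. Step 1: the conjugate operator.* Let $0<\delta<\frac12$. Choose a real $\theta\in C_0^\infty(\mathbb R)$ with $\theta'\le1$, $|\theta(y)|\le|y|$, and $\theta(y)=y$ on a large interval. Let $\mathsf j$ be convolution in $y$ with a narrow even probability density in $C_0^\infty$, tensored with a large finite-rank projection in $L^2(S^2)$.

The operator $q_0=(1-2\delta)\,\mathsf j\theta\mathsf j$ has a smooth compactly supported kernel, and $i[u,q_0]\le1-2\delta$. For suitable $\theta$ and $\mathsf j$,
$$\|(y-q_0)g_\alpha^\infty\|\le2\delta\|yg_\alpha^\infty\|+\delta.$$
Approximate the kernel of $q_0$ in $C^1$ by a finite sum of products. This gives a selfadjoint finite-rank operator $q_1$ whose range consists of smooth functions supported in some interval $(-L,L)$. Taking first $\delta$ small and then, by (3.2), $\beta_0$ large, we arrange that $q=y-q_1$ satisfies
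$$m:=i[u,q]\ge\delta,\qquad|\lambda|\sum_\alpha\|G_\alpha\|\,\|qg_\alpha^\beta\|\le\frac{\sqrt\delta}{12}\quad(\beta\ge\beta_0).\tag{3.6}$$

We have $m=1$ on the orthogonal complement of the finite-dimensional space $\mathfrak l=\operatorname{Ran}q_1+u\operatorname{Ran}q_1$. Let $\Pi$ project onto the states with $1\le N\le1/\delta$ whose photons all lie in $\mathfrak l$. Then
$$d\Gamma(m)\ge1-\Pi\quad\text{on }\Omega^\perp.\tag{3.7}$$

*Step 2: truncation of the form factors.* Let $\zeta(t)=e^{-it\tilde H_\beta}\zeta$. On $\bar{\mathcal H}$ we have $\tilde H_\beta=H_\beta-B_\beta^*-i\Pi$, and $a(f)B_\beta^*=0$. Hence
$$\frac d{ds}e^{isH_\beta}a(f_s)\zeta(s)=-e^{isH_\beta}\Big(i\lambda\sum_\alpha\langle f_s,g_\alpha^\beta\rangle G_\alpha+a(f_s)\Pi\Big)\zeta(s).$$
The norm of the right side has integral at most $C|f|_1$. Since $\|\varphi(f)\psi\|\le2\|a(f)\psi\|+\|f\|\|\psi\|$, we obtain
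$$\|\varphi(f)\zeta(t)\|\le C(|f|_1+\|f\|)\qquad(t\ge0).\tag{3.8}$$

Let $\zeta^r(t)$ be defined like $\zeta(t)$, with $g_\alpha^\beta$ replaced by $\hat g_\alpha=1_{|y|\le r}\,g_\alpha^\beta$ both in $\tilde H_\beta$ and in $\zeta$. Duhamel's formula, (3.8) and (3.1) give
$$\|\zeta(t)-\zeta^r(t)\|\le C\langle t\rangle r^{-5/2}.\tag{3.9}$$
For $\beta=\infty$ the bound is $C\langle t\rangle r^{-p-1}$.

*Step 3: a weighted estimate.* Let $r$ be large and $\epsilon=1/r$. The operator $q$ commutes with $1_{|y|\le r}$, and $\|\epsilon q1_{|y|\le r}\|\le1$. By the Dyson series, $\zeta^r(t)$ lies in the domain of every $e^{cN}$ and has all its photons in $[-r,r+t]$. Thus $\chi(t)=\Gamma(e^{-\epsilon q})\zeta^r(t)$ is well defined.

Differentiating its norm in the interaction picture gives
$$\frac12\frac d{dt}\|\chi\|^2=-\langle\chi,d\Gamma(m_\epsilon)\chi\rangle+2\lambda\sum_\alpha\operatorname{Im}\big\langle\chi,G_\alpha\,a(\sinh(\epsilon q)\hat g_\alpha)\chi\big\rangle-\operatorname{Re}\langle\chi,\Pi_\epsilon\chi\rangle,$$
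where
$$m_\epsilon=\operatorname{Re}\int_0^\epsilon e^{-sq}me^{sq}\,ds,\qquad\Pi_\epsilon=\Gamma(e^{-\epsilon q})\,\Pi\,\Gamma(e^{\epsilon q}).$$

We estimate the three terms.

- The operator $m-1$ is supported in $|y|\le L$, where $q$ is bounded. So $m_\epsilon=\epsilon m+O(\epsilon^2)\ge\frac34\epsilon m$.
- We have $2\|\sinh(\epsilon q)\hat g_\alpha\|\le3\epsilon\|qg_\alpha^\beta\|$ and $N\le d\Gamma(m)/\delta$. By (3.6), the middle term is at most
$$\tfrac\epsilon4\|d\Gamma(m)^{1/2}\chi\|\,\|\chi\|\le\tfrac\epsilon4\langle\chi,d\Gamma(m)\chi\rangle+\tfrac\epsilon{16}\|\chi\|^2.$$
- The first-order term of $\Pi_\epsilon$ is anti-selfadjoint. So $\operatorname{Re}\Pi_\epsilon=\Pi+O(\epsilon^2)$.

With (3.7) we find $\frac12\frac d{dt}\|\chi\|^2\le-\frac\epsilon4\|\chi\|^2$ for large $r$. Since $\|\chi(0)\|\le C$,
$$\|\Gamma(e^{-q/r})\zeta^r(t)\|\le Ce^{-t/4r}.\tag{3.10}$$

*Step 4: the vector $\Theta=O_\beta(s)\eta$ has few photons far to the right.* Write $O_\beta(s)=U(s)^*O'U(s)$, with $O'=e^{isH_p}Oe^{-isH_p}$ and $U(s)=e^{isH_0}e^{-isH_\beta}$. The generator of $U$ at time $s'$ is
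$$\lambda\sum_\alpha e^{is'H_p}G_\alpha e^{-is'H_p}\otimes\varphi\big(g_\alpha^\beta(\cdot+s')\big).\tag{3.11}$$

Regard $a(y)$ as a map from $\mathcal H$ to $L^2(S^2)\otimes\mathcal H$. Its commutator with (3.11) contains no field operators and has norm at most $C\sum_\alpha\|g_\alpha^\beta(y+s')\|$. The integral of this bound over $s'\ge0$ is at most $Cb(y)$.

The iterated commutator of $U(s)$ with $a(y_1),\dots,a(y_n)$ is an integral over $[0,s]^n$ of unitary propagators with $n$ such insertions. Its norm is therefore at most $C^n\prod b(y_j)$. The same holds for $U(s)^*$. By the Leibniz rule and the form of $\eta$,
$$\|a(y_1)\cdots a(y_n)\Theta\|\le C^{n+1}\prod_jb(y_j).$$

Put $\Theta^r=\Gamma(1_{y\le r})\Theta$. The case $n=1$ gives $\|\Theta-\Theta^r\|\le Cr^{-2}$. If $O=1$, then (3.1) gives the bound $Cr^{-3}$. Furthermore $e^{2q/r}1_{y\le r}\le1+7\cdot1_{y\ge-L}$, so
$$\|\Gamma(e^{q/r})\Theta^r\|^2\le\sum_{n\ge0}\frac{7^n}{n!}\int_{y_j\ge-L}\|a(y_1)\cdots a(y_n)\Theta\|^2\,d^ny\le C.$$

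Combining these bounds with (3.9) and (3.10),
$$|\langle\Theta,\zeta(t)\rangle|\le C\big(r^{-2}+\langle t\rangle r^{-5/2}+e^{-t/4r}\big).$$
For $\beta=\infty$ and $O=1$, the first two terms become $r^{-3}+\langle t\rangle r^{-p-1}$. Taking $r=t/\log^2t$ for large $t$ proves both estimates. Decreasing $|\lambda|$ preserves (3.6) and all the constants. ∎

### 3.4 Vectors that do not radiate

In this section we work in $\mathcal H_+$ and write $g_\alpha$ for $g_\alpha^\infty$. By non-degeneracy, for each $\alpha$ and each $\chi\in C_0^\infty(0,\infty)$ there is an $f\in\mathcal D$, with the same support as $\chi$, such that
$$\langle f_s,g_{\alpha'}\rangle=\delta_{\alpha\alpha'}\int e^{isu}\chi(u)\,du.\tag{3.12}$$
The next lemma rests on the analyticity of retarded functions, a device familiar from axiomatic field theory (compare [Ak]).

**Lemma 3.1.** *Let $E>-I$ and $\mathcal S\subset\operatorname{Ran}1(H\ge E)$. Let $\mathcal L$ be the smallest closed subspace that contains $\mathcal S$ and is invariant under all $G_\alpha$ and $e^{itH}$.*

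*Call $\psi\in\mathcal L$* local *if there are $T<\infty$ and bounded measurable functions $\psi_\alpha^\pm:\mathbb R\to\mathcal L$, vanishing for $\pm s<-T$, such that for both signs*
$$a(f)\psi=\sum_\alpha\int\langle f_s,g_\alpha\rangle\psi_\alpha^\pm(s)\,ds\qquad(f\in\mathcal D).$$
*If every vector in $\mathcal S$ is local, then $\mathcal L=\{0\}$.*

*Proof. Step 1: $\mathcal L\subset\operatorname{Ran}1(H\ge E)$.* Locality is preserved by $G_\alpha$, which commutes with $a(f)$. By (3.3) it is also preserved by $e^{itH}$. So it suffices to show that $G_\alpha\psi\in\operatorname{Ran}1(H\ge E)$ for every local $\psi\in\operatorname{Ran}1(H\ge E)$.

Let $\delta>0$ and $\Phi\in\operatorname{Ran}1(H\le E-2\delta)$. By (3.4),
$$\langle\Phi,a^\pm(f)\psi\rangle=\sum_\alpha\int\langle f_s,g_\alpha\rangle c_\alpha^\pm(s)\,ds,$$
where each $c_\alpha^\pm$ is bounded and supported on a half-line. If $f$ is supported in $0<u<\delta$, then $a^\pm(f)^*\Phi$ has energy below $E$, so the left side vanishes. By (3.12), the Fourier transform of $c_\alpha^\pm$ vanishes on an interval. It is the distributional boundary value of a function analytic in a half-plane, so $c_\alpha^\pm=0$.

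Thus $\langle\Phi,(a^+(f)-a^-(f))\psi\rangle=0$ for all $f\in\mathcal D$. By (3.4) and (3.12), the distribution
$$u\mapsto\int e^{isu}\langle e^{-isH}\Phi,G_\alpha e^{-isH}\psi\rangle\,ds$$
vanishes for $u>0$. It is supported in $u\ge2\delta$, so it is zero. Hence $\langle\Phi,G_\alpha\psi\rangle=0$.

*Step 2: irreducibility.* For $f\in\mathcal D$, the unitaries $Y(t)=e^{itH}e^{i\varphi(f_t)}e^{-itH}$ satisfy
$$Y'(t)=2i\lambda\sum_\alpha\operatorname{Im}\langle f_t,g_\alpha\rangle\,Y(t)\,G_\alpha(t).$$
As $t\to\infty$ they converge in norm to the Weyl operator $e^{i\varphi^+(f)}$, where $\varphi^+(f)=a^+(f)+a^+(f)^*$. By the differential equation, $e^{i\varphi^+(f)}=e^{i\varphi(f)}v_f$, with $v_f$ a unitary in the von Neumann algebra generated by the $G_\alpha(t)$. Therefore
$$\mathcal V:=\overline{\operatorname{span}}\ \{e^{i\varphi^+(f)}\mathcal L: f\in\mathcal D\}=\overline{\operatorname{span}}\ \{e^{i\varphi(f)}\mathcal L: f\in\mathcal D\}.$$

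The first description shows that $\mathcal V$ is invariant under $e^{itH}$. The second shows that it is invariant under the $G_\alpha$ and all Weyl operators. So the projection onto $\mathcal V$ is $P\otimes1$, where $P$ commutes with the $G_\alpha$ and with $H_p$. By Condition A, $\mathcal V=\{0\}$ or $\mathcal V=\mathcal H_+$.

The operator $a^+(f)$ maps local vectors into $\mathcal L$, and local vectors are dense in $\mathcal L$. Integrating over their time translates, we see that the bounded operator $a^+(f)\chi(H)$ preserves $\mathcal L$ for every $\chi\in C_0^\infty(\mathbb R)$.

Let $\psi\in\mathcal L$ have bounded energy. Then $a^+(f)^j\psi\in\mathcal L$ for all $j$, and this vector vanishes for large $j$, since each factor lowers the energy by a fixed amount. Normal ordering writes $e^{i\varphi^+(f)}\psi$ as a convergent linear combination of the vectors $a^+(f)^{*n}a^+(f)^j\psi$. By Step 1 these lie in $\operatorname{Ran}1(H\ge E)$. Hence $\mathcal V\subset\operatorname{Ran}1(H\ge E)\ne\mathcal H_+$, and $\mathcal V=\{0\}$. ∎

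**Lemma 3.2.**

1) *If $\psi\in\mathcal H_+$ and $a^+(f)\psi=a^-(f)\psi=0$ for all $f\in\mathcal D$, then $\psi\in\mathbb C\Psi_0$.*

2) *If $\Psi\in\bar{\mathcal H}$ lies in the domain of $\bar H_\infty$, $\phi\in\mathcal H_p$, and $\bar H_\infty\Psi+B_\infty\phi=0$, then $\Psi=0$ and $B_\infty\phi=0$.*

*Proof.* 1) These vectors form a closed subspace invariant under $e^{itH}$. It therefore contains $1(H\ge E)\psi$, which is local by (3.4). By Lemma 3.1 this vector vanishes for every $E>-I$.

2) On $\mathcal H\ominus\mathcal H_+$, the operator $\bar H_\infty$ is the tensor sum of $H$ and an operator with absolutely continuous spectrum. It has no eigenvectors there, so $\Psi\in\mathcal H_+$.

We have $H\Psi=-B_\infty\phi+B_\infty^*\Psi$. For $f\in\mathcal D$ this gives
$$\frac d{ds}e^{isH}a(f_s)\Psi=-i\lambda\sum_\alpha\langle f_s,g_\alpha\rangle e^{isH}\xi_\alpha,\qquad\xi_\alpha=G_\alpha(\phi+\Psi).$$
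Since $\Psi$ has finite field energy, $a(f_s)\Psi\to0$ as $s\to\pm\infty$. So, for both signs,
$$a(f)\Psi=i\lambda\sum_\alpha\int_0^{\pm\infty}\langle f_s,g_\alpha\rangle e^{isH}\xi_\alpha\,ds.\tag{3.13}$$

Subtracting the two formulas and using (3.12), we get $\chi(-H)\xi_\alpha=0$ for all $\chi\in C_0^\infty(0,\infty)$. Thus $\xi_\alpha\in\operatorname{Ran}1(H\ge0)$. Since $a(f)\xi_\alpha=G_\alpha a(f)\Psi$, formula (3.13) shows that the vectors of $\mathcal S=\{\xi_\alpha\}$ are local. By Lemma 3.1 they vanish. Then $a(f)\Psi=0$ for all $f\in\mathcal D$, and so $\Psi=0$. ∎

The first part of Lemma 3.2 leads to the following statement, proved in Appendix A.3. For earlier results on relaxation to the ground state, with an infrared cutoff or at small coupling, see [FGS] and [DK].

**Proposition 3.3 (Loss of memory).** *If $\psi\in\operatorname{Ran}1(H<0)$ is a unit vector and $t_\beta\to\infty$, then*
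$$\sup_{t\ge t_\beta}|\langle\psi,A_\beta(t)\psi\rangle-S_\beta(t)|\to0\qquad(\beta\to\infty).$$

## 4 Proof of Theorem 2.1

1) Let
$$\tilde R_\beta(z)=(\tilde H_\beta-z)^{-1}=i\int_0^\infty e^{izt}e^{-it\tilde H_\beta}\,dt,$$
and consider the four operators
$$M_\beta(z)=\Pi\tilde R_\beta(z)\Pi,\qquad\Pi\tilde R_\beta(z)B_\beta,\qquad B_\beta^*\tilde R_\beta(z)\Pi,\qquad B_\beta^*\tilde R_\beta(z)B_\beta.\tag{4.1}$$
By Proposition 3.2 with $O=1$, they extend norm-continuously to $\operatorname{Im}z\ge0$. For $\beta=\infty$ they are Lipschitz in $z$, because $p'>2$.

For fixed $t$, the corresponding integrands converge in norm as $\beta\to\infty$, by (3.2), (3.8) and Duhamel's formula. Hence the operators (4.1) converge as $\beta\to\infty$, uniformly in $z$.

We claim that $1+iM_\infty(0)$ is invertible on $\mathcal H_p\otimes\operatorname{Ran}\Pi$. Let $\tilde R^0$ and $M^0$ denote $\tilde R_\infty$ and $M_\infty$ at $\lambda=0$. The resolvent identity gives
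$$(1+iM^0(z))^{-1}=1-i\Pi(H_0-z)^{-1}\Pi.$$
The right side is continuous up to the real axis, since $\Pi e^{-itH_0}\Pi=0$ for $t>2L$. So $1+iM^0(0)$ is invertible.

For $v\in\operatorname{Ran}\Pi\subset\mathcal F$ and $\operatorname{Im}z>0$, consider the function $E\mapsto(E+d\Gamma(u)-i\Pi-z)^{-1}v$. It is continuous, vanishes at infinity, and takes values in a sector with bounded $N$. Since $G_\alpha(H_p+i)^{-1}$ is compact, so is $G_\alpha\varphi(g_\alpha^\infty)\tilde R^0(z)\Pi$. Hence $M_\infty(z)-M^0(z)$ is compact, and by continuity this also holds at $z=0$. Thus $1+iM_\infty(0)$ is Fredholm of index zero.

Suppose $M_\infty(0)\xi=i\xi$. We have
$$\epsilon\|\tilde R_\infty(i\epsilon)\xi\|^2=\operatorname{Im}\langle\xi,M_\infty(i\epsilon)\xi\rangle-\|M_\infty(i\epsilon)\xi\|^2.$$
The right side vanishes at $\epsilon=0$ and is Lipschitz. So $\tilde R_\infty(i\epsilon)\xi$ stays bounded as $\epsilon\downarrow0$. A weak limit point $\Psi$ satisfies $\tilde H_\infty\Psi=\xi$ and $\Pi\Psi=i\xi$, whence $\bar H_\infty\Psi=0$. Lemma 3.2 gives $\Psi=0$, and so $\xi=0$. This proves the claim.

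Consequently, for large $\beta$ and for $z$ in a closed half-disc $\mathcal U=\{|z|\le\epsilon_0,\ \operatorname{Im}z\ge0\}$, we can define
$$D_\beta(z)=B_\beta-i(1+iM_\beta(z))^{-1}\Pi\tilde R_\beta(z)B_\beta.$$
The identity $\bar R_\beta=\tilde R_\beta-i\tilde R_\beta\Pi\bar R_\beta$ yields
$$\bar R_\beta(z)B_\beta=\tilde R_\beta(z)D_\beta(z)\qquad(\operatorname{Im}z>0).\tag{4.2}$$
It follows that
$$D_\beta(z)\to D_\infty(z),\qquad W_\beta(z)\to W_\infty(z)\qquad\text{in norm, uniformly on }\mathcal U,\tag{4.3}$$
and the limits are Lipschitz in $z$. In particular $W=W_\infty(0)$ exists.

If $\operatorname{Im}\langle\phi,W\phi\rangle=0$, then
$$\epsilon\|\bar R_\infty(i\epsilon)B_\infty\phi\|^2=\operatorname{Im}\langle\phi,W_\infty(i\epsilon)\phi\rangle=O(\epsilon).$$
A weak limit point $\Psi$ of $-\bar R_\infty(i\epsilon)B_\infty\phi$ solves $\bar H_\infty\Psi+B_\infty\phi=0$. Lemma 3.2 gives $B_\infty\phi=0$.

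2) Suppose $\phi=K_0W\phi$. Then
$$0\le\operatorname{Im}\langle W\phi,K_0W\phi\rangle=-\operatorname{Im}\langle\phi,W\phi\rangle\le0.$$
By part 1), $B_\infty\phi=0$. So $W\phi=0$ and $\phi=0$. Since $K_0$ is compact, $1-K_0W$ is invertible.

The number $\kappa$ is finite because $\varrho_0$ is trace class. If $\kappa=0$, part 1) gives $B_\infty\Lambda\varrho_0=0$. Then $W\Lambda\varrho_0=0$, so $\Lambda\varrho_0=\varrho_0$, and $G_\alpha\varrho_0=0$ for all $\alpha$. This contradicts Lemma 2.1.

3) Fix the projection $\Pi$ belonging to $\lambda=1$, and use $B_\infty/\lambda$ in place of $B_\infty$ in (4.1). By the last assertion of Proposition 3.2 and dominated convergence, these operators are norm-continuous in $\lambda$ at $\lambda=0$. Since $1+iM^0(0)$ is invertible, $\lambda^{-2}W$ converges to
$$\int_0^\infty\omega^2d\omega\int_{S^2}d\Sigma\ F(\omega,\Sigma)\,(H_p+\omega-i0)^{-1}F(\omega,\Sigma).$$
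The imaginary part of this operator is $\pi\sum_nn^{-4}\int F(n^{-2},\Sigma)P_nF(n^{-2},\Sigma)\,d\Sigma$. Since $\Lambda\to1$, formula (2.2) follows. ∎

## 5 Proof of Theorem 2.2

The statements on $I$ and $\Psi_0$ are part of Proposition 3.1. Formula (2.4) follows from (2.3) and Proposition 3.3. It remains to prove (2.3).

### 5.1 Reduction to slow electrons

Let $h(E)=e^{-\beta E}\chi_\beta(E)$. Here $0\le\chi_\beta\le1$ is smooth, supported in $[\beta^{-3},2\beta^{-1/2}]$, equal to $1$ on $[2\beta^{-3},\beta^{-1/2}]$, and satisfies $|\chi_\beta^{(j)}|\le C\beta^{3j}$ for $j\le3$. Put
$$n_\beta(s)=Z^{-1}Q[h](s\tau_\beta).$$

**Lemma 5.1.** *As $\beta\to\infty$ the following hold.*

1) *$S_\beta(s\tau_\beta)+n_\beta(s)\le S_0+o(1)$, uniformly in $s\ge0$.*

2) *$S_\beta(s\tau_\beta)+n_\beta(s)=S_0+o(1)$, uniformly for $s$ in bounded sets.*

3) *$n_\beta(s')\ge n_\beta(s)-o(1)$, uniformly in $s'\ge s\ge0$.*

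*Proof.* Part 1) follows from Proposition 3.1, since $h\le e^{-\beta E}$.

For part 2) we show that $Q[e^{-\beta E}-h](t)=o(Z)$ when $t=O(\beta Z)$. Extend $\rho=h_1(H_p)$ by zero on $\bar{\mathcal H}$. Then $[H_\beta,\rho]=B_\beta\rho-\rho B_\beta^*$, so
$$Q[h_1](t)\le C\langle t\rangle\|w\,h_1(H_p)\|_1.$$

On $E\ge0$ we have
$$e^{-\beta E}-h\le1_{[0,2\beta^{-3}]}+e^{1-\sqrt\beta}e^{-E}.$$
By Lemma 2.1, and because $we^{-H_p}$ is trace class [Si], the positive energies contribute $O(\langle t\rangle\beta^{-3/2})=o(Z)$.

In the same way, a bound state $\phi_{n\ell j}$ contributes at most $e^{\beta/n^2}\min(1,C\langle t\rangle\|w\phi_{n\ell j}\|)$. The states with $n\le2$ give $O(e^\beta)$. By Lemma 2.1, the others give $O(e^{\beta/9}\langle t\rangle^{3/4})$. Both are $o(Z)$ because $I>1$.

For part 3) put $Y(t)=A^{1/2}e^{-itH_\beta}e^{itH_p}h(H_p)^{1/2}$. Then $Q[h](t)=\|Y(t)\|_2^2$, and
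$$Y'(t)=-iA^{1/2}e^{-itH_\beta}B_\beta e^{itH_p}h(H_p)^{1/2}.$$
Lemma 2.1 and three integrations by parts give $\|we^{itH_p}h(H_p)w\|_1\le C\beta^9\langle t\rangle^{-3}$. In the Hilbert–Schmidt scalar product we therefore have
$$|\langle Y'(t),Y'(t')\rangle|\le C\beta^9\langle t-t'\rangle^{-3},\qquad|\langle Y(0),Y'(t)\rangle|\le C\beta^9\langle t\rangle^{-3}.$$
Integration gives $|\langle Y(t),Y(t')-Y(t)\rangle|\le C\beta^9$ for $t'\ge t\ge0$. Hence $\|Y(t')\|_2^2\ge\|Y(t)\|_2^2-C\beta^9$. ∎

### 5.2 Continuity across the threshold

For $z=E+i\epsilon$ with $\epsilon>0$ put
$$T_\beta(z)=\epsilon\,B_\beta^*\bar R_\beta(z)^*A\,\bar R_\beta(z)B_\beta,\qquad\hat S_\beta(\epsilon)=2\epsilon\int_0^\infty e^{-2\epsilon t}S_\beta(t)\,dt.$$
Note that $0\le T_\beta(z)\le\operatorname{Im}W_\beta(z)$. The next proposition says that a captured electron has the same survival law as the ground state.

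**Proposition 5.1.** *If $\beta\to\infty$ and $z\to0$ with $\epsilon>0$, at arbitrary relative rates, then*
$$T_\beta(z)-\hat S_\beta(\epsilon)\operatorname{Im}W\to0\quad\text{weakly}.$$

*Proof.* Fix $\phi\in\mathcal H_p$ and let $\Phi_\beta(z)=\bar R_\beta(z)B_\beta\phi$. Then
$$(H_\beta-z)\Phi_\beta(z)=W_\beta(z)\phi+B_\beta\phi=:\eta_\beta(z).$$
The Abel mean $X_{\beta,\epsilon}=2\epsilon\int_0^\infty e^{-2\epsilon t}A_\beta(t)\,dt$ satisfies
$$i[H_\beta,X_{\beta,\epsilon}]=2\epsilon(X_{\beta,\epsilon}-A).\tag{5.1}$$
Take the expectation of (5.1) in $\Phi_\beta(z)$ and use (4.2). The result is
$$\langle\phi,T_\beta(z)\phi\rangle=\operatorname{Im}\langle X_{\beta,\epsilon}\eta_\beta(z),\Phi_\beta(z)\rangle=\operatorname{Re}\int_0^\infty e^{izt}\big\langle X_{\beta,\epsilon}\eta_\beta(z),e^{-it\tilde H_\beta}D_\beta(z)\phi\big\rangle\,dt.\tag{5.2}$$
The vectors $\eta_\beta(z)$ and $D_\beta(z)\phi$ lie in a fixed multiple of $\mathcal N_\beta$. Estimate (3.5) is uniform in $s$, so the integrand is bounded by $C\langle t\rangle^{-5/4}$, uniformly in all parameters.

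Consider any sequence $(\beta,z)\to(\infty,0)$. Pass to a subsequence along which $X_{\beta,\epsilon}$ converges weakly to some $X$, and put $c=\lim\hat S_\beta(\epsilon)=\langle\Psi_0,X\Psi_0\rangle$. The limit has three properties.

- By (5.1) and the strong convergence of $e^{itH_\beta}$, it commutes with $e^{itH_\infty}$.
- By Proposition 3.3, $PXP=cP$, where $P$ projects onto $\operatorname{Ran}1(H<0)\subset\mathcal H_+$.
- Estimate (3.5) holds for $\beta=\infty$ with $X$ in place of $O_\beta(s)$.

By (4.3) and dominated convergence, (5.2) tends to $\mathcal J(0)$, where
$$\mathcal J(z')=\operatorname{Re}\int_0^\infty e^{iz't}\big\langle X\eta_\infty(z'),e^{-it\tilde H_\infty}D_\infty(z')\phi\big\rangle\,dt.$$
The function $\mathcal J$ is continuous on all of $\mathcal U$.

We now compute $\mathcal J$ at negative energies. Let $z'=E'+i\epsilon'\in\mathcal U$ with $E'<0<\epsilon'$, and put
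$$\Phi=\Phi_\infty(z')=(H-z')^{-1}\eta_\infty(z')\in\mathcal H_+.$$
Since $X$ commutes with $H_\infty$,
$$\mathcal J(z')=\epsilon'\langle\Phi,X\Phi\rangle,\qquad\epsilon'\|\Phi\|^2=\operatorname{Im}\langle\phi,W_\infty(z')\phi\rangle.$$
Moreover $\|(1-P)\Phi\|\le C/|E'|$. Letting $\epsilon'\downarrow0$ and using $PXP=cP$, we find
$$\mathcal J(E')=c\operatorname{Im}\langle\phi,W_\infty(E')\phi\rangle.$$
Letting $E'\uparrow0$ gives $\mathcal J(0)=c\operatorname{Im}\langle\phi,W\phi\rangle$. Thus every sequence has a subsequence along which the assertion holds. ∎

### 5.3 The renewal equation

**Proposition 5.2.** *Fix $\sigma>0$ and let $2\epsilon=\sigma/\tau_\beta$. As $\beta\to\infty$,*
$$\hat n_\beta(\sigma):=\sigma\int_0^\infty e^{-\sigma s}n_\beta(s)\,ds=\frac{\hat S_\beta(\epsilon)}\sigma+o(1).$$

*Proof.* Write $z=E+i\epsilon$, $R(z)=(H_\beta-z)^{-1}$, $R_p(z)=(H_p-z)^{-1}$, and $h$ for $h(H_p)$. By Plancherel's theorem,
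$$Z\hat n_\beta(\sigma)=\frac\epsilon\pi\int\|A^{1/2}R(z)h^{1/2}\|_2^2\,dE.\tag{5.3}$$
We shall use that $\|wh^{1/2}\|_2\le C$, and that $\frac\epsilon\pi\int R(z)^*R(z)\,dE=1$. The latter also holds for $R_p$.

Let $\Delta=[\frac12\beta^{-3},3\beta^{-1/2}]$. For $E\notin\Delta$ we have $|E-E'|^{-1}\le2\beta^3$ for all $E'\in\operatorname{supp}h$. The identity
$$R(z)h^{1/2}=R_p(z)h^{1/2}-R(z)B_\beta h^{1/2}R_p(z)$$
then shows that these energies contribute $O(\beta^6)$ to (5.3).

For $E\in\Delta$, Lemma 2.1 and (4.3) give
$$\Lambda_\beta(z):=(1-K(z)W_\beta(z))^{-1}\to\Lambda$$
in norm, uniformly in $E$. By the Feshbach formula, $A^{1/2}R(z)h^{1/2}$ has the two components
$$A^{1/2}\Lambda_\beta(z)\,wR_p(z)h^{1/2}\quad\text{in }\mathcal H_p,\qquad-A^{1/2}\bar R_\beta(z)B_\beta\Lambda_\beta(z)\,wR_p(z)h^{1/2}\quad\text{in }\bar{\mathcal H}.$$
The first contributes $O(1)$ to (5.3). The second contributes
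$$\frac1\epsilon\int_\Delta\operatorname{Tr}\big[T_\beta(z)\,\Lambda_\beta(z)\varrho^\epsilon(E)\Lambda_\beta(z)^*\big]\,dE,\qquad\varrho^\epsilon(E)=\int\frac{(\epsilon/\pi)\,h(E')\varrho(E')}{(E-E')^2+\epsilon^2}\,d\mu(E').$$

On the support of $h$, $\varrho\,d\mu/dE$ tends uniformly to $\varrho_0$ in trace norm. Hence $\varrho^\epsilon(E)=h^\epsilon(E)(\varrho_0+o(1))$, where $h^\epsilon$ is the convolution of $h$ with the Poisson kernel. Since $\epsilon$ is exponentially small, $\int_\Delta h^\epsilon\,dE=\beta^{-1}(1+o(1))$.

Proposition 5.1 applies uniformly in $E\in\Delta$. Since $T_\beta(z)$ is uniformly bounded, the weak convergence may be tested against the trace-class operator $\Lambda\varrho_0\Lambda^*$. With (2.1) we obtain
$$Z\hat n_\beta(\sigma)=\frac\kappa{2\epsilon\beta}\big(\hat S_\beta(\epsilon)+o(1)\big)+O(\beta^6).$$
Finally, $\kappa/(2\epsilon\beta)=Z/\sigma$. ∎

We can now prove (2.3). By parts 1) and 2) of Lemma 5.1, $n_\beta$ is uniformly bounded and
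$$\hat S_\beta(\epsilon)=S_0-\hat n_\beta(\sigma)+o(1).$$
Together with Proposition 5.2 this gives, for every $\sigma>0$,
$$\hat n_\beta(\sigma)\to\frac{S_0}{1+\sigma}=\sigma\int_0^\infty e^{-\sigma s}\,S_0(1-e^{-s})\,ds.$$

By part 3), $n_\beta$ is uniformly within $o(1)$ of the non-decreasing function $\sup_{s'\le s}n_\beta(s')$. For non-decreasing functions, convergence of the Laplace transforms implies convergence at the continuity points of the limit ([Fe], Section XIII.1). Hence $n_\beta(s)\to S_0(1-e^{-s})$, and by monotonicity the convergence is uniform on bounded sets.

Part 2) now gives $S_\beta(s\tau_\beta)\to S_0e^{-s}$, uniformly on bounded sets. For $s\ge s_0$, parts 1) and 3) give
$$0\le S_\beta(s\tau_\beta)\le S_0-n_\beta(s_0)+o(1)=S_0e^{-s_0}+o(1).$$
Since $s_0$ is arbitrary, the convergence is uniform on $[0,\infty)$. This proves Theorem 2.2. ∎

## A Appendix

### A.1 The Coulomb problem

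*Proof of Lemma 2.1.* Let $\psi_{\ell j}(E,x)=|x|^\ell Y_{\ell j}(x/|x|)\sum_{k\ge0}a_k|x|^k$ be the regular solutions of $H_p\psi=E\psi$. Their coefficients satisfy
$$a_{-1}=0,\qquad a_0=1,\qquad k(k+2\ell+1)a_k=-2a_{k-1}-Ea_{k-2}.$$
These solutions are entire in $E$, and $\|w\psi_{\ell j}(E)\|\le C^{\ell+1}$ for $|E|\le2$.

The normalization of the Coulomb eigenfunctions ([LL], §36) states that the spectral measure in the channel $(\ell,j)$, relative to $\psi_{\ell j}$, is $c_\ell(E)\,d\mu(E)$. Here, for both the discrete and the continuous spectrum,
$$c_\ell(E)=\frac{2^{2\ell+1}}{((2\ell+1)!)^2}\prod_{k=1}^\ell(1+k^2E).$$
For $|E|\le2$ we have $|c_\ell(E)|\le C^{\ell+1}/(\ell!)^2$.

1) Take $\varrho(E)=\sum_{\ell,j}c_\ell(E)\,|w\psi_{\ell j}(E)\rangle\langle w\psi_{\ell j}(\bar E)|$. The series converges in trace norm, uniformly for $|E|\le2$. We have $\varrho_0\ge2|w\psi_{00}(0)\rangle\langle w\psi_{00}(0)|$, and $\psi_{00}(0,x)\ne0$ almost everywhere.

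2) The contribution of $E>1$ to $K(z)$ is compact, analytic at $z=0$, and selfadjoint there. The rest is
$$\int_{[-1,1]}\frac{\varrho(E)-\varrho(z)}{E-z}\,d\mu(E)+\varrho(z)\int_{[-1,1]}\frac{d\mu(E)}{E-z}.$$
The first term has a selfadjoint limit. If $d\mu$ is replaced by $dE$, the last integral tends to $i\pi$.

It remains to see that $d\mu-dE$ contributes a real limit. On $(0,1]$ it has a smooth density that vanishes to infinite order at $0$. For $E<0$ we have $\mu([E,0])-|E|=O(|E|^{3/2})$ and $|E-z|\ge|E|$. So on $[-1,0]$ the claim follows by integration by parts and dominated convergence.

3) In each channel, expand $w\psi_{\ell j}(E)$ in powers of $E$. This writes $w1_{[0,\delta]}(H_p)$ as a sum of rank-one operators, indexed by $\ell$, $j$ and the power $k$, with norms at most $C^{\ell+1}(\ell!)^{-1}2^{-k}\sqrt\delta$. The second statement follows from $\|w\phi_{n\ell j}\|\le C^{\ell+1}(\ell!)^{-1}n^{-3/2}$. ∎

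*Irreducibility of the dipole coupling.* Let $P$ be a projection commuting with $H_p$ and the $G_j$. It commutes with $[G_j,[H_p,G_k]]=2\nabla G_j\cdot\nabla G_k$. The matrix $(\nabla G_j\cdot\nabla G_k)$ is the identity exactly on $U=\{|x|\le R\}$. Thus $P$ commutes with $1_U$ and $x_j1_U$, and so $P1_U=1_{U'}$ for some $U'\subset U$.

We have $1_{U\setminus U'}e^{-H_p}1_{U'}=0$, while $e^{-H_p}$ has a strictly positive kernel. After replacing $P$ by $1-P$ if necessary, it follows that $P1_U=0$. Vectors of bounded energy are real-analytic away from the origin. Those in $\operatorname{Ran}P$ therefore vanish, and $P=0$.

### A.2 Proof of Proposition 3.1

We use the perturbation theory of KMS vectors [DJP] and the path integral for linearly coupled fields [Sp], [LHB].

The ground state of $H_p$, regarded as a vector in $\mathcal H_+$, has energy expectation $-1$. It is not an eigenvector of $H$, because $B_\infty$ does not annihilate it. Hence $I>1$.

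*Step 1: the Gibbs weight is stationary.* We have $e^{-\beta u/2}g_\alpha^\beta(u)=g_\alpha^\beta(-u)$. Therefore $e^{-zu}g_\alpha^\beta$ is bounded in $\mathfrak h$ for $0\le\operatorname{Re}z\le\beta/2$.

By Wick's theorem, the $n$-th term of the Dyson series for $\Xi_z=e^{-zH_\beta}|_{\mathcal H_p}$ has norm at most $e^{\operatorname{Re}z}(C|z|)^n/\sqrt{n!}$ in this strip. So $\Xi_z:\mathcal H_p\to\mathcal H$ is bounded, strongly continuous in the strip, and analytic inside it.

Let $\Xi_z(\phi,\phi')\in\mathcal F$ be the partial scalar product of $\phi\in\mathcal H_p$ with $\Xi_z\phi'$, and put $L_f=d\Gamma(u)$. The partial matrix element $v=\langle\phi|e^{-itH_\beta}e^{itL_f}|\phi'\rangle$ belongs to the Araki–Woods algebra of the free field. The modular operator of this algebra is $e^{-\beta L_f}$, and its modular conjugation $J$ commutes with $e^{itL_f}$. The relation $Je^{-\beta L_f/2}v\Omega=v^*\Omega$ gives
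$$e^{(z-\beta/2)L_f}\,\Xi_z(\phi,\phi')=J\,\Xi_{\bar z}(\phi',\phi)$$
for $z=it$. Testing against vectors with bounded $L_f$-spectrum, we continue this identity analytically to the strip.

At $z=\beta/2+it$ it shows that $\|\Xi_z(\phi,\phi')\|=\|\Xi_{\bar z}(\phi',\phi)\|$. Put $\Xi=\Xi_{\beta/2}$. Summing over orthonormal bases gives
$$\|A^{1/2}e^{-itH_\beta}\Xi\|_2=\|e^{itH_\beta}\Xi A^{1/2}\|_2=\|\Xi A^{1/2}\|_2.\tag{A.1}$$
The right side does not depend on $t$.

*Step 2: path integrals.* Let $\nu^t_{x,x'}$ be the Feynman–Kac measure of $H_p$ on paths $X$ from $x$ to $x'$ in time $t$. Write $g_x=\lambda\sum_\alpha G_\alpha(x)g_\alpha\in L^2(\mathbb R^3)$ and $e(f)=e^{a^*(f)}\Omega$, and put
$$V=\int_{0<s<s'<t}\langle g_{X_s},e^{-(s'-s)\omega}g_{X_{s'}}\rangle\,ds\,ds',\qquad f=\int_0^te^{-s\omega}g_{X_s}\,ds,\qquad\tilde f=\int_0^te^{-(t-s)\omega}g_{X_s}\,ds.$$
Summing the Dyson series along each path gives the standard formula
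$$e^{-tH}(x,x')=\int d\nu^t_{x,x'}\ e^V\,e^{-a^*(f)}e^{-tH_f}e^{-a(\tilde f)}.\tag{A.2}$$

We record three facts.

- $V\ge0$, since $e^{-|s|\omega}$ is a positive definite function of $s$.
- For any $t_1$, the pairs with $s<t_1<s'$ contribute at most $C$ to $V$ in absolute value, since $g_\alpha/\omega\in L^2$.
- The vectors $f$ and $\tilde f$ lie in a fixed compact set, since $\int_0^\infty\|e^{-s\omega}g_\alpha\|\,ds<\infty$. Pointwise they are bounded by $C\sum_\alpha|g_\alpha|/\omega$.

Let $k_t$ be the operator with kernel $\int e^Vd\nu^t_{x,x'}$. It is the compression of $e^{-tH}$ to $\mathcal H_p$, so $\|k_t\|\le e^{tI}$. Define $k_t'$ in the same way, but only with paths that meet the support of $w$.

For $t\ge1$, divide $[0,t]$ into intervals of equal length $d\in[1,2]$, and decompose according to the first interval in which the path meets the ball. As an inequality of kernels,
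$$k_t'\le C\sum_je^{-jdH_p}\,k_d'\,k_{t-(j+1)d}.$$
The kernel of $k'_d$ has Gaussian decay in both variables, by the Schwarz inequality and the usual bounds for Kato-class potentials [Si]. Choose $\gamma>0$ with $1+\gamma^2<I$. The Combes–Thomas bound $\|e^{\gamma\langle x\rangle}e^{-sH_p}e^{-\gamma\langle x\rangle}\|\le e^{s(1+\gamma^2)}$ makes the sum geometric. Since $k'_t$ is symmetric,
$$\|e^{\gamma\langle x\rangle}k_t'\|_2+\|k_t'e^{\gamma\langle x\rangle}\|_2\le Ce^{tI}.\tag{A.3}$$

*Step 3: the limit $t\to\infty$.* Define kernels with values in $\mathcal F_+\otimes\mathcal F_+$ by
$$\Upsilon_t(x,x')=\int d\nu^t_{x,x'}\,\big(e^V\,e(-f)\otimes e(-\tilde f)-\Omega\otimes\Omega\big).$$
Only paths that meet the ball contribute. The integrand is $e^V$ times an element of a fixed compact set, so $\|\Upsilon_t(x,x')\|\le Ck_t'(x,x')$.

Removing the interaction during the first and last time intervals of length $\delta$ changes $V$, $f$ and $\tilde f$ by $O(\delta)$. Thus
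$$\big\|(\Upsilon_t-e^{-\delta H_p}\Upsilon_{t-2\delta}e^{-\delta H_p})(x,x')\big\|\le C\delta\,k_t'(x,x').$$
Together with (A.3) and the compactness of $e^{-\delta H_p}e^{-\gamma\langle x\rangle/2}$, these facts show that $\{e^{-tI}\Upsilon_t\}_{t\ge2}$ is relatively compact in $\mathcal H_+\otimes\mathcal H_+$.

For real $\phi,\phi'\in\mathcal H_p$ and real $f_1,f_2\in L^2(\mathbb R^3)$, formula (A.2) gives
$$\langle\phi e(f_1)\otimes\phi'e(f_2),\Upsilon_t\rangle=e^{-\langle f_1,e^{-t\omega}f_2\rangle}\langle\phi e(f_1),e^{-tH}\phi'e(f_2)\rangle-\langle\phi,e^{-tH_p}\phi'\rangle.$$
These test vectors are total. Hence $e^{-tI}\Upsilon_t$ converges in norm to the kernel of the projection $1(H=-I)$.

We show that this projection is not zero. By (A.2), $\langle\phi e(f_1),e^{-tH}\phi e(f_1)\rangle\le C_{\phi,f_1}\|k_t\|$, so $\|k_t\|^{1/t}\to e^I$. By the second fact above, $k_{nt}\le C^nk_t^n$ as kernels. Letting $n\to\infty$ gives $\|k_t\|\ge e^{tI}/C$. The vacuum component of $\Upsilon_t$ is $k_t-e^{-tH_p}$, so the limit is non-zero.

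In the Schrödinger representation of the field, $e^{-tH}$ is positivity improving [LHB]. The ground state $\Psi_0$ is therefore unique, and we choose it real. We conclude that
$$e^{-tI}\Upsilon_t\to\Psi_0\otimes\Psi_0.\tag{A.4}$$

*Step 4: the Gibbs weight at low temperature.* Take $t=\beta/2$, and identify $\mathcal F_-$ with $\mathcal F_+$ by $u\mapsto-u$. With $\rho=(e^{\beta\omega}-1)^{-1}$, summation of the Dyson series gives
$$\Xi(x,x')=\int d\nu^t_{x,x'}\ e^{V_\beta}\,e\big(-\sqrt{1+\rho}\,f\big)\otimes e\big(-\sqrt{1+\rho}\,\tilde f\big).$$
Here $V_\beta$ is defined like $V$, with $g_\alpha^\beta$ and $u$ in place of $g_\alpha$ and $\omega$. Uniformly in the path,
$$|V_\beta-V|\le C\beta^2\sum_\alpha\|e^{\beta\omega/4}\rho^{1/2}g_\alpha\|^2\le C\beta^{-2p-1},$$
and $(\sqrt{1+\rho}-1)f$ and $(\sqrt{1+\rho}-1)\tilde f$ tend to zero.

Put $\Xi'=\Xi-e^{-\beta H_p/2}$. The kernels of $\Xi'$ and $\Upsilon_t$ differ by $o(1)k_t'(x,x')$. By (A.3) and (A.4),
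$$\|\Xi'e^{\gamma\langle x\rangle}\|_2\le CZ^{1/2},\qquad Z^{-1}\Xi'\Xi'^*\to|\Psi_0\rangle\langle\Psi_0|\otimes\sigma_-\quad\text{in trace norm},$$
where $\sigma_-$ is a fixed density matrix on $\mathcal F_-$.

Insert $\Xi=\Xi'+e^{-\beta H_p/2}$ into the square of the left side of (A.1). The cross term is bounded by
$$2\|\Xi'e^{\gamma\langle x\rangle}\|_2\,\|e^{-\gamma\langle x\rangle}e^{-\beta H_p/2}\|_2\le CZ^{1/2}e^{\beta/2}=o(Z).$$
Also $Q[e^{-\beta E}](0)\le Ce^\beta=o(Z)$. Comparing time $t$ with time $0$, we obtain, uniformly in $t$,
$$\operatorname{Tr}\big[(|\Psi_0\rangle\langle\Psi_0|\otimes\sigma_-)A_\beta(t)\big]+Z^{-1}Q[e^{-\beta E}](t)=S_0+o(1).$$

It remains to replace $\sigma_-$ by the vacuum. Let $f$ be supported in $u<0$, with $|f|_1<\infty$. By (3.3),
$$\sup_t\|[e^{i\varphi(f)},A_\beta(t)]\|\le C|f|_1\sum_\alpha|g_\alpha^\beta-g_\alpha^\infty|_1\to0.$$
So every weak limit point of $A_\beta(t_\beta)$, for arbitrary times $t_\beta$, commutes with $\mathcal B(\mathcal F_-)$. The first term above is therefore $S_\beta(t)+o(1)$, uniformly in $t$. ∎

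### A.3 Proof of Proposition 3.3

Put $\psi_T=e^{-iTH}\psi$. For fixed $T$ and $\beta\to\infty$ we have, uniformly in $t\ge0$,
$$\langle\psi,A_\beta(t+T)\psi\rangle=\langle\psi_T,A_\beta(t)\psi_T\rangle+o(1),\qquad S_\beta(t+T)=S_\beta(t)+o(1).$$
It therefore suffices to prove
$$\lim_{T\to\infty}\ \sup_{\beta\ge1,\ t\ge0}\big|\langle\psi_T,A_\beta(t)\psi_T\rangle-S_\beta(t)\big|=0.\tag{A.5}$$

By density we may take $\psi=\chi(H)\psi'$. Here $\chi\in C_0^\infty(-\infty,0)$, and $\psi'$ is a finite sum of vectors $\phi\otimes a^*(f^1)\cdots a^*(f^n)\Omega$ with $f^j\in\mathcal D$. Write $\chi(H)$ as a Fourier integral and apply (3.3). This shows that $\psi$ lies in the domain of $N^{1/2}$, and that all the states $\sigma=|\psi_T\rangle\langle\psi_T|$ satisfy
$$\|a(f)\sigma^{1/2}\|_2\le C|f|_1.\tag{A.6}$$
In the rest of the proof, constants may depend on $\psi$.

*Step 1: photons far to the right have little effect.* Let $\mathcal H^r$ be the tensor factor of $\mathcal H$ that describes the electron and the photons in $y\le r$. For $O\in\mathcal B(\mathcal H_p)$, define $O_\beta^r(t)$ on $\mathcal H^r$ by multiplying the form factors in (3.11) by $1_{y\le r}$.

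The omitted field operators commute with all operators on $\mathcal H^r$. For any density matrix $\sigma$ obeying (A.6), Duhamel's formula and (3.1) therefore give
$$\|(O_\beta(t)-O_\beta^r(t))\sigma^{1/2}\|_2\le C\|O\|\,\Big|\int_0^tb(r+s)\,ds\Big|.\tag{A.7}$$
The right side tends to zero as $r\to\infty$ for each real $t$, and it does so uniformly in $t\ge0$ and $\beta$.

*Step 2: the radiation dies out.* We claim that
$$\|a^\pm(f)\psi_T\|=\|a^\pm(f_{-T})\psi\|\to0\qquad(T\to\infty,\ |f|_1<\infty).\tag{A.8}$$
For $a^-$ this follows from (3.4), since $a(f_{-T})\psi\to0$.

For $a^+$, suppose first that $f$ has compact support in $u>0$. By Fatou's lemma and Plancherel's theorem,
$$\int\|a^+(f_{-T})\psi\|^2\,dT\le C_f\sup_t\langle\psi_t,H_f\psi_t\rangle<\infty.$$
The same energy bound makes the integrand uniformly continuous, so it tends to zero.

For general $f$, the bounded operator $a^+(f)-a^-(f)$ is a norm limit of operators $a^+(\chi_1(u)f)-a^-(\chi_1(u)f)$ with $\chi_1\in C_0^\infty(0,\infty)$. This holds because the dyadic decomposition of $g_\alpha^\infty$ converges in $|\cdot|_1$. So (A.8) follows.

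*Step 3: compactness.* Let $\sigma_T^r$ be the reduced density matrix of $\psi_T$ on $\mathcal H^r$. For a projection $\mathsf p\le1_{y\le r}$ in $\mathfrak h$, formula (3.3) gives
$$\|d\Gamma(\mathsf p)^{1/2}\psi_T\|\le\|d\Gamma(1_{y\le r-T})^{1/2}\psi\|+C\sum_\alpha\int_0^\infty\|\mathsf p\,g_\alpha^\infty(\cdot-s)\|\,ds.$$
The first term tends to zero as $T\to\infty$. The second is finite for $\mathsf p=1_{y\le r}$, and it becomes arbitrarily small when a suitable finite-rank projection is subtracted from $1_{y\le r}$. So the photons in $\mathcal H^r$ are tight as $T\to\infty$.

The electron is tight as well. Its kinetic energy is bounded, and $\|1(|x|>R)\chi(H)\|\to0$ as $R\to\infty$, because $\chi$ is supported below the ionization threshold [Gr]. Hence every sequence $T\to\infty$ has a subsequence along which $\sigma_T^r\to\sigma^r$ in trace norm, for all integers $r\ge1$.

Apply (3.4) and (A.8), with the plus sign, to finite orthonormal families supported in $(r,r']$. Minkowski's inequality and lower semicontinuity give
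$$\big(\operatorname{Tr}\sigma^{r'}d\Gamma(1_{r<y\le r'})\big)^{1/2}\le C\sum_\alpha\int_0^\infty\|1_{y>r+s}\,g_\alpha^\infty\|\,ds\le Cr^{-2}.$$
Thus the states $\sigma^r$, extended by the vacuum in $y>r$, converge in trace norm as $r\to\infty$. Their limit $\sigma$ is a density matrix on $\mathcal H$ with marginals $\sigma^r$. It satisfies (A.6) by lower semicontinuity.

*Step 4: identification of the limit.* Let $f$ have compact support in $y$. In (3.4), replace $G_\alpha(s)$ by its approximation on $\mathcal H^r$ from Step 1. By (A.7) and dominated convergence, the error on $\sigma^{1/2}$ and on $\psi_T$ tends to zero as $r\to\infty$, uniformly in $T$.

For large $r$ the modified operator is closed and acts on $\mathcal H^r$. Lower semicontinuity and (A.8) then give $a^\pm(f)\sigma^{1/2}=0$. By (A.6) this extends to all $f$ with $|f|_1<\infty$.

If $f$ is supported in $u<0$, then $a^\pm(f)=a(f)$. So the range of $\sigma$ lies in $\mathcal H_+$, and Lemma 3.2 gives $\sigma=|\Psi_0\rangle\langle\Psi_0|$. Consequently $\sigma_T^r$ converges to the reduced density matrix of $\Psi_0$ for every $r$. Together with (A.7) for $O=A$, this proves (A.5). ∎
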